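\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=2.9cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{enumerate}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[The De~Rham--Witt Comparison without Coordinates]{The De~Rham--Witt Comparison for Perfect Prisms without Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,d)$ be a perfect prism with $p$-torsion-free quotient $A/d$. We give a short proof of Molokov's theorem, which identifies the continuous de~Rham--Witt forms of a $p$-completely smooth $A/d$-algebra with its prismatic cohomology modulo $d\phi(d)\cdots\phi^{n-1}(d)$. The proof is an induction on $n$, starting from the Hodge--Tate comparison. The induction step is a diagram chase in a four-term exact sequence attached to the d\'ecalage of an arbitrary complex.
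\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hodge--Tate comparison of B.~Bhatt and P.~Scholze~\cite{Prisms} describes prismatic cohomology over a prism $(A,d)$, taken modulo $d$, in terms of differential forms. When the prism is perfect, there is a version of every finite length, in which differential forms are replaced by the de~Rham--Witt forms of A.~Langer and T.~Zink~\cite{LZ}. It is due to S.~Molokov \cite[Theorem~1.2]{Mol}, and our purpose is to give a simpler proof of it.

\begin{Th}\label{main}
Suppose that $(A,d)$ is a perfect prism and that $A/d$ has no $p$-torsion. For every $p$-completely smooth $A/d$-algebra $S$ and all $n\geq1$, $i\geq0$, there is a functorial isomorphism
\[
W_n\Omega^{i,cont}_{S/(A/d)}\xrightarrow{\ \sim\ } H^i\bigl(\Prism_{S/A}\otimes^L_A A/d\phi(d)\cdots\phi^{n-1}(d)\bigr).
\]
\end{Th}

The known proof has two stages. First, B.~Bhatt, M.~Morrow and P.~Scholze \cite[\S\S9--11]{BMS} treat the complex $A\Omega$ over the ring of integers of a perfectoid field containing all $p$-power roots of unity. They compute both sides for a torus, using the Langer--Zink basis and the higher Cartier isomorphism of~\cite{IlR}. Second, Molokov transports this result to prismatic cohomology by \cite[Theorem~17.2]{Prisms}. He reaches a general base by \'etale localization, base change, Andr\'e's flatness lemma and faithfully flat descent. The theorem also appears, with reference to these two works, in \cite[Theorem~5.16]{And}.

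We replace both stages by one induction. Denote the right-hand side of Theorem~\ref{main} by $M_n^i$. These groups carry operators $F$, $V$, $R$ and a Bockstein differential $\beta$. The main observation is that the sequence
\begin{equation}\label{key}
M_{n+1}^{i-1}\xrightarrow{(F^n\beta,\,-F^n)}M_1^i\oplus M_1^{i-1}\xrightarrow{V^n+\beta V^n}M_{n+1}^i\xrightarrow{\ R\ }M_n^i\to0
\end{equation}
is exact, by a few lines of computation with cochains (Lemma~\ref{four}). Its last three terms show that the comparison map is surjective. Its first term shows that each relation among the elements $V^nx+\beta V^ny$ is an instance of the identity $V^nF^n\beta=\beta V^nF^n$. This identity also holds in the de~Rham--Witt complex, so surjectivity in degree $i-1$ implies injectivity in degree $i$. Thus we never compute either side for a particular algebra, and we never change $A$ or $S$.

Besides the \v{C}ech--Alexander description of $\Prism_{S/A}$, we take two theorems from~\cite{Prisms} as black boxes. One is the Hodge--Tate comparison, which is the case $n=1$. The other is the isomorphism $\phi_A^*\Prism_{S/A}\simeq L\eta_d\Prism_{S/A}$, whose analogue for $A\Omega$ is immediate from the definition. From~\cite{LZ} we need only the construction of the de~Rham--Witt complex as a universal object. No result of \cite{BMS} or \cite{Mol} is invoked.

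Several of the ideas have predecessors. The construction of $F$, $V$, $R$ and $\beta$ on cohomology goes back to \cite[III.1.5]{IlR} and, in mixed characteristic, to \cite[\S11.1]{BMS}; see also \cite[Construction~5.13]{And}. In characteristic~$p$, the use of $L\eta$ to avoid computations with de~Rham--Witt forms is the theme of~\cite{BLM}. The maps in~\eqref{key} have the same shape as those in the Illusie--Raynaud resolution of the truncated Raynaud ring \cite[I.3]{IlR}. What we add is the exactness of this sequence for the cohomology of an arbitrary complex, and its use as a substitute for the Langer--Zink basis.

\section{Prisms and prismatic cohomology}

Throughout the paper, $p$ is an arbitrary prime, $(A,d)$ and $S$ are as in Theorem~\ref{main}, and $\bar A=A/d$. Thus $A$ is a derived $(p,d)$-complete $\delta$-ring on which $\phi(x)=x^p+p\delta(x)$ is bijective, $\delta(d)$ is a unit, and $(d,p)$ is a regular sequence contained in the Jacobson radical. In this section, we fix convenient generators of the ideals $(\phi^n(d))$ and state what we need from~\cite{Prisms}.

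\subsection{Distinguished elements}
The next two lemmas are variants of known facts on transversal prisms; compare \cite[Section~3]{ALB}.

\begin{Lemma}\label{generators}
The formulas
\[
v_0=d,\qquad u_n=\delta(v_n)+v_n^{p-1},\qquad v_{n+1}=\phi(v_n)/u_n
\]
define units $u_n\in A$ and unit multiples $v_n$ of $\phi^n(d)$. If $f_n=v_0\cdots v_{n-1}$, with $f_0=1$, then
\[
v_n\equiv p \pmod{f_n}.
\]
\end{Lemma}

\begin{proof}
Suppose that $v_n=\epsilon\phi^n(d)$ for a unit $\epsilon$ and that $f_n$ divides $v_n-p$; this holds for $n=0$. Modulo $(p,d)$ we have $v_n\equiv0$ and $\delta(v_n)\equiv\epsilon^p\phi^n(\delta(d))$, so $u_n$ is a unit. In the equality
\[
\phi(v_n)=pu_n+v_n^{p-1}(v_n-p)
\]
the last summand is divisible by $v_nf_n=f_{n+1}$. It remains to divide by $u_n$.
\end{proof}

In particular, $(f_n)=(d\phi(d)\cdots\phi^{n-1}(d))$ and $(\phi(f_n))=(v_1\cdots v_n)$. We call a prism $(B,dB)$ over $A$ \emph{flat} if $B$ is $(p,d)$-completely flat over $A$.

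\begin{Lemma}\label{transversal}
Let $B$ be a flat prism over $A$, and let $g=v_k\cdots v_l$ with $0\leq k\leq l$. Then $g$ is a non-zero-divisor in $B$, the ring $B/g$ is $p$-torsion-free, and the map $B/g\to\prod_{j=k}^lB/v_j$ is injective.
\end{Lemma}

\begin{proof}
For $x,y\in(p,d)$, Koszul homology fits into an exact sequence
\[
0\to B[x]/yB[x]\to H_1(x,y;B)\to (B/x)[y]\to0,
\]
where brackets denote the kernel of multiplication. The module $B[x]$ is derived $y$-complete. By derived Nakayama, $H_1(x,y;B)$ therefore vanishes if and only if $(x,y)$ is regular on $B$. In particular, regularity does not depend on the order of $x$ and $y$.

By flatness $H_1(p,d;B)=0$, so $(p,d)$ is regular on $B$. Modulo $p$, the element $g$ is a unit times a power of $d$. Hence $(p,g)$ is regular, and so is $(g,p)$. Finally, for $k<l$ the element $v_l$ acts on $B/v_k\cdots v_{l-1}$ as $p$, hence injectively. This gives $v_k\cdots v_{l-1}B\cap v_lB=gB$, and the last assertion follows by induction on $l$.
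\end{proof}

Reducing $u_nv_{n+1}=\phi(v_n)$ modulo $\phi(f_n)$ gives $pu_n\equiv p$. By Lemma~\ref{transversal} for $B=A$, we may cancel $p$:
\begin{equation}\label{unit}
u_n\equiv1\pmod{\phi(f_n)}\qquad(n\geq1).
\end{equation}

\subsection{The prismatic complex}
We use the \v{C}ech--Alexander construction of \cite[Proposition~3.13 and \S4]{Prisms} in the following form. The category of bounded prisms $B$ over $A$ with an $\bar A$-algebra map $S\to B/d$ has a weakly initial object $B^0$ whose \v{C}ech nerve $B^\bullet$ exists and consists of flat prisms. The cochain complex $(K,\partial)$ associated with $B^\bullet$ represents $\Prism_{S/A}$.

The cup product makes $K$ a differential graded $A$-algebra, and the Frobenius $\phi$ of $B^\bullet$ is a semilinear endomorphism of it. By Lemma~\ref{transversal}, the reductions of $K$ modulo the elements $v_k\cdots v_l$ agree with the derived ones. So the right-hand side of Theorem~\ref{main} is
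\[
M_n^i=H^i(K/f_n).
\]
Being the cohomology of a cosimplicial commutative ring, $M_n=\bigoplus_iM_n^i$ is graded commutative. We represent its classes by cochains $z\in K^i$ with $\partial z\in f_nK^{i+1}$, and define
\begin{equation}\label{operators}
\begin{aligned}
\beta&\colon M_n^i\to M_n^{i+1}, &\qquad z&\mapsto \partial z/f_n,\\
F&\colon M_{n+1}^i\to M_n^i, & z&\mapsto z,\\
V&\colon M_n^i\to M_{n+1}^i, & z&\mapsto v_nz.
\end{aligned}
\end{equation}
These maps are $A$-linear, and $\beta$ is a graded derivation with $\beta^2=0$.

If $C$ is a complex in non-negative degrees whose terms have no $a$-torsion, its d\'ecalage $L\eta_aC$ is represented by the subcomplex $\eta_aC\subset C$ with terms
\[
(\eta_aC)^i=\{x\in a^iC^i:\partial x\in a^{i+1}C^{i+1}\}.
\]

\begin{Th}[{\cite[Theorems~6.3 and~15.3]{Prisms}}]\label{BS}\leavevmode
\begin{enumerate}[(i)]
\item The structure map $S\to M_1^0$ extends to an isomorphism of differential graded algebras from the $p$-completed de~Rham complex $\widehat\Omega^\bullet_{S/\bar A}$ to $(M_1,\beta)$.
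\item In the derived category of $A$, the linearized Frobenius $\phi_A^*K\to K$ is the composite of an isomorphism $\tilde\phi\colon\phi_A^*K\to\eta_dK$ and the inclusion $\eta_dK\subset K$.
\end{enumerate}
\end{Th}

\section{De~Rham--Witt forms}

In this section, we construct the comparison map in degree zero. We then derive from the universal property the one fact about de~Rham--Witt forms that the induction requires.

\subsection{The map from Witt vectors}
The map below is that of \cite[Proposition~3.1]{Mol}. To prove that it exists, we use the norm $t\mapsto\phi(t)-v_n\delta(t)$, an idea of Y.~Sulyma~\cite{Sul}. We write $w_0,w_1,\ldots$ for the ghost components. Note that $\phi^j$ induces a ring map $B/d\to B/v_j$.

\begin{Prop}\label{witt}
For a flat prism $B$ over $A$ and $n\geq 1$, there is a unique ring map $\lambda_n\colon W_n(B/d)\to B/f_n$ such that
\begin{equation}\label{ghost}
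\lambda_n(x)\equiv\phi^j(w_{n-1-j}(x))\pmod{v_j}\qquad(0\leq j<n).
\end{equation}
It is natural in $B$. For $x\in W_{n+1}(B/d)$ and $y\in W_n(B/d)$, we have
\begin{gather*}
\lambda_{n+1}(Vy)=v_n\lambda_n(y),\\
\lambda_{n+1}(x)\equiv\lambda_n(Fx)\pmod{f_n},\qquad
\lambda_{n+1}(x)\equiv\phi(\lambda_n(Rx))\pmod{\phi(f_n)}.
\end{gather*}
\end{Prop}

\begin{proof}
The right-hand sides of~\eqref{ghost} define a natural ring map to $\prod_{j<n}B/v_j$. By Lemma~\ref{transversal}, $B/f_n$ is a subring of this product, and we must show that it contains the image. This is clear for $n=1$. Assume it for $n$, and write an element of $W_{n+1}(B/d)$ as $[b]+Vy$.

Since $w_0(Vy)=0$, $w_{k+1}(Vy)=pw_k(y)$ and $v_n\equiv p\pmod{f_n}$, the image of $Vy$ is $v_n\lambda_n(y)\in B/f_{n+1}$. For $[b]$, lift $\lambda_n([b])$ to $t\in B$ and put
\[
t'=\phi(t)-v_n\delta(t)=t^p+(p-v_n)\delta(t).
\]
Then $t'\equiv t^p\equiv\phi^j(b^{p^{n-j}})$ modulo $v_j$ for $j<n$, and $t'\equiv\phi(t)\equiv\phi^n(b)$ modulo $v_n$. Thus the image of $[b]$ is the class of $t'$.

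By Lemma~\ref{transversal}, the last two congruences can be checked modulo each $v_j$, with $0\leq j<n$ for the first and $1\leq j\leq n$ for the second. In both cases the two sides are equal to $\phi^j(w_{n-j}(x))$.
\end{proof}

Applying the proposition to $B^\bullet$ and composing with $W_n(S)\to W_n(B^\bullet/d)$, we obtain ring maps
\[
\lambda_n\colon W_n(S)\to M_n^0.
\]
By naturality, they extend the maps $\lambda_n\colon W_n(\bar A)\to A/f_n$. We use the latter to regard $(M_n,\beta)$ as a differential graded $W_n(\bar A)$-algebra.

\subsection{The de~Rham--Witt complex}

\begin{Def}[\cite{LZ}]\label{FV}
An \emph{$F$-$V$-procomplex} for $S/\bar A$ is a sequence $(\mathcal W_n,D)_{n\geq1}$ of non-negatively graded commutative differential graded $W_n(\bar A)$-algebras, in which odd elements square to zero. It is equipped with graded ring maps $R,F\colon\mathcal W_{n+1}\to\mathcal W_n$, graded additive maps $V\colon\mathcal W_n\to\mathcal W_{n+1}$, and $W_n(\bar A)$-algebra maps $\lambda_n\colon W_n(S)\to\mathcal W_n^0$, subject to the following conditions:
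\begin{enumerate}[(i)]
\item the maps $\lambda_n$ commute with $R$, $F$ and $V$;
\item $RD=DR$, $RF=FR$ and $RV=VR$;
\item $FV=p$, $FDV=D$ and $V(F(x)y)=xV(y)$;
\item $FD\lambda_{n+1}([s])=\lambda_n([s])^{p-1}D\lambda_n([s])$ for $s\in S$.
\end{enumerate}
\end{Def}

By \cite[\S1]{LZ}, there is an initial $F$-$V$-procomplex $E_n=W_n\Omega^\bullet_{S/\bar A}$. It satisfies $E_n^0=W_n(S)$ and $E_1=\Omega^\bullet_{S/\bar A}$, and $E_n$ is generated by $W_n(S)$ as a differential graded ring. The continuous forms are
\[
W_n\Omega^{i,cont}_{S/\bar A}=\varprojlim_m E_n^i/p^m.
\]
The description of $\ker R$ in the next lemma and its proof are standard; compare \cite[\S3.2]{HM}.

\begin{Lemma}\label{top}
For $n\geq1$, the sequence
\[
E_{n+1}^{i-1}\xrightarrow{(F^nD,\,-F^n)}E_1^i\oplus E_1^{i-1}\xrightarrow{V^n+DV^n}E_{n+1}^i\xrightarrow{\ R\ }E_n^i\to0
\]
is a complex, and it is exact at $E_{n+1}^i$ and at $E_n^i$.
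\end{Lemma}

\begin{proof}
Since $V^n(1)$ comes from $W_{n+1}(\bar A)$, we have
\[
DV^nF^nz=D(V^n(1)z)=V^n(1)Dz=V^nF^nDz,
\]
so the first two maps compose to zero. The map $R$ is surjective because it is so in degree zero. It remains to show that its kernel is $J_{n+1}=V^nE_1+DV^nE_1$.

Condition~(iii) gives $V(xDy)=V(x)DVy$, and in particular $VDy=D(V(1)Vy)=pDVy$. By~(iii) and the Leibniz rule, $J_{n+1}$ is a differential graded ideal. Since
\[
V^n(s_0\,Ds_1\cdots Ds_i)=V^n(s_0)\,DV^ns_1\cdots DV^ns_i,
\]
it is generated as such by $V^nS=\ker(W_{n+1}(S)\to W_n(S))$. Hence $RJ_{n+1}=0$. The identities $FV=p$, $FDV=D$ and $VD=pDV$ give $FJ_{n+2}\subset J_{n+1}$ and $VJ_{n+1}\subset J_{n+2}$.

Therefore the quotients $E_n'=E_{n+1}/J_{n+1}$, whose degree zero parts are the rings $W_n(S)$, inherit the structure of an $F$-$V$-procomplex. Let $\sigma\colon E_n\to E_n'$ be the universal map. Then $\sigma R$ and the projection $E_{n+1}\to E_n'$ are maps of differential graded rings that agree on $W_{n+1}(S)$. So they are equal, and $\ker R\subset J_{n+1}$.
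\end{proof}

\section{The de~Rham--Witt comparison}

In this section, we establish the sequence~\eqref{key}, construct the comparison map, and prove Theorem~\ref{main}. We start with the key lemma, in which prisms play no role.

\begin{Lemma}\label{four}
Let $C$ be a complex of modules over a commutative ring, concentrated in non-negative degrees, and let $a,b$ be elements of the ring that act injectively on its terms. Then there is an exact sequence of modules
\[
H^{i-1}(C/ab)\xrightarrow{\alpha}H^i(C/a)\oplus H^{i-1}(C/a)\xrightarrow{\gamma}H^i(C/ab)\xrightarrow{\rho}H^i((\eta_aC)/b)\to0,
\]
where, on representing cochains,
\[
\alpha(z)=\Bigl(\frac{\partial z}{ab},\,-z\Bigr),\qquad\gamma(x,y)=bx+\frac{\partial y}{a},\qquad\rho(z)=a^iz.
\]
\end{Lemma}

\begin{proof}
The maps $\alpha$ and $\gamma$ are well defined, since they are built from the projection $C/ab\to C/a$, the map $b\colon C/a\to C/ab$ and the Bockstein of $ab$. Clearly $\gamma\alpha=0$.

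Put $Z_c^i=\{x\in C^i:\partial x\in cC^{i+1}\}$. Multiplication by $a^i$ in degree $i$ identifies the complex $(Z_a^\bullet,\partial/a)$ with $\eta_aC$. An element $z\in Z_a^i$ satisfies $\partial z/a\in bZ_a^{i+1}$ if and only if $z\in Z_{ab}^i$, because $\partial z/ab$ is then a cocycle. Thus $\rho$ is the natural map
\[
\frac{Z^i_{ab}}{abC^i+\partial C^{i-1}}\longrightarrow\frac{Z^i_{ab}}{bZ_a^i+a^{-1}\partial Z_a^{i-1}},
\]
which is well defined as $aC\subset Z_a$. It is surjective, and its kernel is the image of $\gamma$.

Suppose that $\gamma(x,y)=0$, that is, $bx+\partial y/a=\partial t+abw$ with $t\in C^{i-1}$ and $w\in C^i$. Put $z=at-y$. Then $\partial z=ab(x-aw)$, so $z$ defines a class modulo $ab$, and $\alpha(z)=(x-aw,\,y-at)$ is the class of $(x,y)$.
\end{proof}

We apply the lemma to $C=K$, $a=d$ and $b=v_1\cdots v_n$. Then $ab=f_{n+1}$, and by~\eqref{operators} we have $\alpha=(F^n\beta,-F^n)$ and $\gamma=V^n+\beta V^n$. Since $A$ is perfect, the map $K\to\phi_A^*K$ is a semilinear bijection. As $(b)=(\phi(f_n))$, Theorem~\ref{BS}(ii) gives an isomorphism of groups
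\[
\tilde\phi\colon M_n^i\xrightarrow{\ \sim\ }H^i((\eta_dK)/b).
\]
We define $R\colon M^i_{n+1}\to M^i_n$ by
\[
\tilde\phi(Rz)=(u_0\cdots u_{n-1})^{-i}\rho(z).
\]
With this definition, Lemma~\ref{four} says that \emph{the sequence~\eqref{key} is exact}. Composing with the map induced by $\eta_dK\subset K$, we also get
\begin{equation}\label{R}
\phi(Rz)=c_n^iz\quad\text{in }H^i(K/\phi(f_n)),\qquad\text{where } c_n=\frac{d}{u_0\cdots u_{n-1}}=\frac{f_{n+1}}{\phi(f_n)}.
\end{equation}

\begin{Lemma}\label{torsion}
The groups $M_n^i$ are $p$-torsion-free and $p$-adically complete, and the ring map $\phi\colon M_n\to H^*(K/\phi(f_n))$ is injective.
\end{Lemma}

\begin{proof}
The ring $S$ is $p$-torsion-free, being $p$-completely flat over $\bar A$. By Theorem~\ref{BS}(i), each $M_1^i$ is a finite projective $S$-module, so it is $p$-torsion-free too. Assume that $M_n$ is $p$-torsion-free, and note that $b=v_1\cdots v_n\equiv p^n\pmod d$. Consider the exact sequences
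\[
0\to K/d\xrightarrow{\ b\ }K/db\to K/b\to0,\qquad 0\to K/b\xrightarrow{\ d\ }K/db\to K/d\to0.
\]
The boundary map $H^i(K/b)\to M_1^{i+1}$ of the first is zero, because $b$ kills its source and is injective on its target. So $M_{n+1}^i\to H^i(K/b)$ is surjective, and the second sequence shows that the kernel of $F^n\colon M^i_{n+1}\to M^i_1$ is $d\cdot M^i_{n+1}$.

Let $z\in M_{n+1}^i$ be killed by $p$. The targets of $F^n$ and $\rho$ are $p$-torsion-free, so $F^nz=0$ and $\rho(z)=0$. Write $z=d\cdot z'$. Then $\rho(z')$ is killed by $d$ and by $b$, hence by $p^n$, hence is zero. Thus $z'$ lies in the image of the $A$-linear map $\gamma$, whose source is killed by $d$. It follows that $z=0$, which completes the induction.

The groups $M_n^i$ are derived $p$-complete, as the terms of $K$ are. Having no $p$-torsion, they are classically complete. Finally, $\phi$ is the composite of $\tilde\phi$ with $H^i((\eta_dK)/b)\to H^i(K/b)$. The latter map becomes bijective after inverting $d$. An element of its kernel is therefore killed by $b$ and by a power of $d$, hence by a power of $p$, so it is zero.
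\end{proof}

\begin{Prop}\label{procomplex}
The data $(M_n,\beta,R,F,V,\lambda_n)$ form an $F$-$V$-procomplex for $S/\bar A$.
\end{Prop}

\begin{proof}
By Lemma~\ref{torsion}, $M_n$ is a torsion-free $\mathbb Z_{(p)}$-module, so graded commutativity forces odd elements to square to zero. It is immediate from~\eqref{operators} and $v_n\equiv p\pmod{f_n}$ that $F$ is a ring map, that Definition~\ref{FV}(iii) holds, and that $\beta F=pF\beta$. The maps $\lambda_n$ commute with $F$ and $V$ by Proposition~\ref{witt}. Hence
\[
pF\beta\lambda_{n+1}([s])=\beta F\lambda_{n+1}([s])=\beta(\lambda_n([s])^p)=p\lambda_n([s])^{p-1}\beta\lambda_n([s]),
\]
and cancelling $p$ gives~(iv).

By Lemma~\ref{torsion}, identities involving $R$ may be checked after applying $\phi$, where $R$ is given by~\eqref{R}. This shows at once that $R$ is a ring map and, by Proposition~\ref{witt}, that $R\lambda_{n+1}=\lambda_nR$. For $z\in M^i_{n+1}$, we have
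\[
\phi(\beta Rz)=\frac{\partial(c_n^iz)}{\phi(f_n)}=c_n^{i+1}\frac{\partial z}{f_{n+1}}=\phi(R\beta z).
\]
Lastly, we use $c_n=u_nc_{n+1}$, $\phi(v_n)=u_nv_{n+1}$ and~\eqref{unit}. For $y\in M^i_{n+2}$ and $z\in M^i_{n+1}$, they give
\begin{align*}
\phi(FRy)&=c_{n+1}^iy=c_n^iy=\phi(RFy)&&\text{in }H^i(K/\phi(f_n)),\\
\phi(VRz)&=u_n^{i+1}c_{n+1}^iv_{n+1}z=c_{n+1}^iv_{n+1}z=\phi(RVz)&&\text{in }H^i(K/\phi(f_{n+1})).\qedhere
\end{align*}
\end{proof}

The universal property now extends the maps $\lambda_n$ to a morphism of $F$-$V$-procomplexes $\lambda_n\colon E_n\to M_n$.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $m\geq1$ and denote reduction modulo $p^m$ by a bar. We show by induction on $n$ that $\bar\lambda_n\colon\bar E_n\to\bar M_n$ is bijective in all degrees. For $n=1$ this follows from Theorem~\ref{BS}(i), since a map of differential graded algebras out of $\Omega^\bullet_{S/\bar A}$ is determined in degree zero. For the induction step, Lemma~\ref{top} and~\eqref{key} give a commutative diagram
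\[
\xymatrix{
\bar E_{n+1}^{i-1}\ar[r]^-{\alpha}\ar[d]^{\bar\lambda_{n+1}} & \bar E_1^i\oplus\bar E_1^{i-1}\ar[r]^-{\gamma}\ar[d]_{\simeq}^{\bar\lambda_1} & \bar E_{n+1}^i\ar[r]^-{R}\ar[d]^{\bar\lambda_{n+1}} & \bar E_n^i\ar[r]\ar[d]_{\simeq}^{\bar\lambda_n} & 0\\
\bar M_{n+1}^{i-1}\ar[r]^-{\alpha} & \bar M_1^i\oplus\bar M_1^{i-1}\ar[r]^-{\gamma} & \bar M_{n+1}^i\ar[r]^-{R} & \bar M_n^i\ar[r] & 0.
}
\]
Reduction is right exact, so the top row is a complex that is exact at $\bar E_{n+1}^i$ and $\bar E_n^i$. The bottom row is exact. Indeed, $\ker R$ is the cokernel of $\alpha$ in~\eqref{key}, and the sequence $0\to\ker R\to M^i_{n+1}\to M^i_n\to0$ stays exact modulo $p^m$ because $M_n^i$ is $p$-torsion-free.

The last three columns show that $\bar\lambda_{n+1}$ is surjective, in every degree. Suppose that $\omega\in\bar E_{n+1}^i$ maps to zero. Then $R\omega=0$, so $\omega=\gamma(\xi)$ for some $\xi$. Since $\gamma(\bar\lambda_1\xi)=0$, we have $\bar\lambda_1\xi=\alpha(z)$ for some $z\in\bar M^{i-1}_{n+1}$. By surjectivity in degree $i-1$, we may write $z=\bar\lambda_{n+1}\zeta$. Then $\xi=\alpha(\zeta)$, and $\omega=\gamma\alpha(\zeta)=0$. This completes the induction.

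Passing to the limit over $m$ and using Lemma~\ref{torsion}, we obtain
\[
W_n\Omega^{i,cont}_{S/\bar A}=\varprojlim_mE_n^i/p^m\xrightarrow{\ \sim\ }\varprojlim_mM_n^i/p^m=M_n^i.
\]

It remains to check functoriality. Let $(A,d,S)\to(A',d',S')$ be a map of triples as in the theorem, with $d\mapsto d'$. Since $B^0$ is weakly initial, there is a map $B^\bullet\to B'^\bullet$ of \v{C}ech nerves, and it induces the pullback on prismatic cohomology. This map preserves $f_n$, so it commutes with $\beta$. It commutes with $\lambda_n$ in degree zero by Proposition~\ref{witt}, and hence in all degrees, because $W_n(S)$ generates $E_n$. Applied to the identity of $(A,d,S)$, this also shows that the isomorphism is independent of the choice of $B^0$.
\end{proof}

\begin{Rem}
The case $S=\bar A$ says that $\lambda_n\colon W_n(\bar A)\to A/f_n$ is bijective. Under this identification, we have obtained an isomorphism of differential graded $A/f_n$-algebras that respects $F$, $V$ and $R$.

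The generator $d$ serves only to trivialize a twist. Put $I_n=(f_n)$. Then $\omega\mapsto\lambda_n(\omega)\otimes f_n^{\otimes i}$ is the unique map of differential graded algebras
\[
W_n\Omega^\bullet_{S/\bar A}\to\bigoplus_iH^i(\Prism_{S/A}\otimes^L_AA/I_n)\otimes_{A/I_n}(I_n/I_n^2)^{\otimes i}
\]
that extends $\lambda_n\colon W_n(S)\to M_n^0$, where the target has the Bockstein differential of the ideal $I_n$. By~\eqref{ghost}, this map depends only on the ideal $(d)$. Trivializing the twist by $d\phi(d)\cdots\phi^{n-1}(d)$ instead of $f_n$ gives the isomorphism that is compatible with the Bockstein of that element.
\end{Rem}

\end{document}
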